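\documentclass[prl,aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\eo}{e_{\rm out}}

\begin{document}
\title{Pinching of a brane by a recoiling black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small black hole formed on a brane can recoil into the extra dimensions.
Simulations indicate that the brane then develops a neck which closes.
Here we prove this for the full nonlinear dynamics of a spherically
symmetric Dirac-Nambu-Goto probe 3-brane, in any co-dimension. For every
recoil velocity $0<v<1$ the brane pinches, strictly outside the horizon,
and the pinching time lies between two constant multiples of $R_s/v$,
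uniformly as $v\to0$, where $R_s$ is the horizon radius. By contrast, a
kick of small finite energy never pinches the brane. We also prove
pinching for 2-branes, including domain walls in four dimensions.
\end{abstract}
\maketitle

\noindent
{\it Introduction}:
If space has extra dimensions, the fundamental scale of gravity may lie
far below the four dimensional Planck mass. In brane world models
\cite{add,rs} matter lives on a surface while gravity spreads into the
bulk, and a sufficiently energetic collision should produce a black hole
much smaller than the extra dimensions \cite{dl,gt}. Such an object stays
visible only while it is attached to the brane. Frolov and Stojkovic
\cite{fs} observed that the recoil from its own radiation may carry it off.

A mechanism for the departure was proposed by Flachi and Tanaka \cite{ft}.
They evolved numerically a 3-brane moving away from a five dimensional
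black hole, for four velocities $v$ between $0.25$ and $1$. In each run a
neck shrank to zero radius, after a time roughly equal to $R_s/v$. Later
simulations followed the reconnection of thick walls \cite{walls} and
their collisions with black holes \cite{coll,fm}, and Ref.~\cite{bn}
examined the neck shortly before it closes. Slow recoil was studied in
Ref.~\cite{crit} under the assumption that the brane runs through the
static configurations of the kind found in Refs.~\cite{cfl,frolov}. For a
co-dimension one brane at rest, linear stability was established in
Refs.~\cite{hii,hmn}.

To our knowledge neither the pinching nor its time scale has been derived
from the equations of motion. The closest theorems concern flat space.
Wong \cite{wong} showed that compact axisymmetric membranes become
singular in the future or in the past, either by reaching the axis or by
becoming null; as he notes, the catenoid prevents a general statement for
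infinite membranes. Ref.~\cite{cailiu} gives radial data for which a
membrane becomes null. Neither result forces a neck to close.

Our aim is to settle the question within the probe approximation of
Ref.~\cite{ft}, with no quasi-static assumption. We will find that a
3-brane pinches for every $0<v<1$ and in every co-dimension, and that
$R_s/v$ gives both an upper and a lower bound on the time required. The
reason is that signals running inward along the brane can never turn away
from the symmetry axis. This limits the force that the region near the
black hole exerts on the rest of the brane, which therefore keeps moving.
The two are then joined by a long tube, and the tube has too little energy
to stay open.

\medskip\noindent
{\it Membrane dynamics}:
We take a $(p+1)$-dimensional brane, $2\le p\le d-2$, in the
$d$-dimensional Schwarzschild spacetime \cite{tang}, with $f=1-r^{-N}$,
$N=d-3\ge p-1$, and $R_s=1$. A spherically symmetric brane moving in one
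transverse direction lies in the totally geodesic subspace
\[
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\Omega_{p-1}^2)
=-f\,dt^2+\frac{r^2}{\rho^2}\,(dy^2+dz^2+y^2d\Omega_{p-1}^2).
\]
Here $y=\rho\sin\theta$, $z=\rho\cos\theta$, and the isotropic radius is
defined by $r=\rho\,(1+\rho^{-N}/4)^{2/N}$. Thus $d\ln r/d\ln\rho=\sqrt f$
and the horizon is at $\rho_h=4^{-1/N}$. Vector operations will refer to
the Euclidean $(y,z)$ plane. The geometry enters through
\[
c=\rho\sqrt f/r,\qquad \mu=y^{p-1}(r/\rho)^p\sqrt f .
\]
The coordinate speed of light $c<1$ increases with $\rho$. Both $c$ and
$\mu/y^{p-1}$ are functions of $\rho$ of the form $1+O(\rho^{-N})$, with
derivatives $O(\rho^{-N-1})$.

At time $t$ the brane is a curve $\bX(t,e)=(y,z)$, and up to a constant
factor the Dirac-Nambu-Goto Lagrangian is
\[
{\cal L}=-\mu\left[|\bX_e|^2\left(1-|\bX_t|^2/c^2\right)
+(\bX_t\cdot\bX_e)^2/c^2\right]^{1/2}.
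\]
We adopt the co-moving gauge familiar from flat space \cite{hoppe,wong}.
When $\bX_t\cdot\bX_e=0$, the energy density
$\mu|\bX_e|(1-|\bX_t|^2/c^2)^{-1/2}$ is independent of $t$, and we set it
to one. The label $e\in(0,\infty)$ of a point is then the energy between
that point and the horizon. Writing $\bX_t=c\,\bu$ and $\bX_e=\bs/\mu$, we
have $\bu\cdot\bs=0$, $|\bu|^2+|\bs|^2=1$, and the equation of motion
\beq
\partial_t(\bu/c)-\partial_e(\mu\bs)
=-|\bu|^2\nabla\ln c-|\bs|^2\nabla\ln\mu .
\label{eom}
\eeq

At $t=0$ the brane lies on the equatorial plane $z=0$ and has a smooth
velocity $\bu=(0,u_0(y))$ tending to $v$. We assume
\beq
|u_0|\le v_0<1,\qquad 0\le v\le v_0,\qquad
|u_0-v|\le Kv\,y^{-(p-1)/2}.
\label{data}
\eeq
For $p=2,3$ and $v<1$ this includes the profile $v(1-1/r)$ of
Ref.~\cite{ft}, with $K=1$, whether it is read as $u_0$ or as
$r|\theta_t|$. Constants $C$, and those implied by $\lesssim$, depend only
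on $d,p,v_0,K$.

Let $\tau_*$ be the supremum of the times up to which Eq.~(\ref{eom}) has
a smooth solution with $y>0$. As is customary for strings, the solution is
continued through any cusps ($\bs=0$) or self-intersections. We show below
that a finite $\tau_*$ means {\it pinching}: one of the spheres
$e={\rm const}$, which separate the horizon from the distant brane,
shrinks to a point with $r>1$ as $t\to\tau_*$. Our results are the
following.

(i) For $p=3$, any $d\ge5$ and any $v>0$,
\beq
\frac{1}{Cv}\le\tau_*\le\frac{C}{v}.
\label{main}
\eeq

(ii) For $p=2$, any $d\ge4$ and any $v>0$, $\tau_*\le Cv^{-1}\ln^2(2/v)$.

(iii) For $p\ge4$ the lower bound in Eq.~(\ref{main}) holds. If
$C/v\le T<\tau_*$, then at some time in $[T/2,T]$ the brane has a sphere
of radius at most $C(vT)^{-(p+1)/[p(p-3)]}$, at a height between $vT/8$
and $vT/4$.

(iv) For $p\ge3$, let $v=0$ and replace the last condition in
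Eq.~(\ref{data}) by the requirement that $\int u_0^2\,y^{p-1}dy$ be
sufficiently small. Then $\tau_*=\infty$.

To begin, introduce the unit vectors
$\bn=\bu-\bs=(\cos\alpha,\sin\alpha)$ and
$\bmm=\bu+\bs=(\cos\beta,\sin\beta)$, and the derivatives
$\partial_\pm=\partial_t\pm\mu c\,\partial_e$ along the outgoing and
ingoing characteristics. Then $\partial_+\bX=c\,\bmm$ and
$\partial_-\bX=c\,\bn$. Combining Eq.~(\ref{eom}) with the identity
$\partial_t(\bs/\mu)=\partial_e(c\,\bu)$ gives
\[
\partial_+\bn=(\bn\cdot\nabla c)\,\bu-|\bu|^2\nabla c
-c\left[(\bn\cdot\nabla\ln\mu)\,\bs+|\bs|^2\nabla\ln\mu\right],
\]
and the same formula with $\bs\to-\bs$ gives $\partial_-\bmm$. Since
$|\bu|^2=\bu\cdot\bn$ and $|\bs|^2=-\bs\cdot\bn$, these reduce to
\beq
\partial_+\alpha=\frac c2\left(\ba\cdot\bmm^\perp-\bb\cdot\bn^\perp\right),
\qquad
\partial_-\beta=\frac c2\left(\ba\cdot\bn^\perp-\bb\cdot\bmm^\perp\right),
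\label{angles}
\eeq
where $\ba=\nabla\ln(\mu/c)$, $\bb=\nabla\ln(\mu c)$ and $\perp$ is
rotation by $+\pi/2$.

Together with $\bX_t=c(\bmm+\bn)/2$, Eqs.~(\ref{angles}) form a strictly
hyperbolic first order system. It preserves the constraint
${\bf E}\equiv\bX_e-\bs/\mu=0$, because it implies
${\bf E}_t=({\bf E}\cdot\nabla c)\bu$, and so it is equivalent to
Eq.~(\ref{eom}). On a compact domain of dependence such a system has a
unique smooth solution, which continues as long as the unknowns stay in a
compact set where the coefficients are smooth and their first derivatives
stay bounded \cite{hormander}. Characteristics and lines of constant $e$
are causal curves, so in finite time they cover a finite range of the
tortoise coordinate. Every point therefore depends on a compact interval
of initial labels, and no boundary condition is needed. Moreover
$|\theta_t|\le\sqrt f/r$. On bounded time intervals this gives
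$\theta\to\pi/2$ uniformly at both ends of the curve, with $r\to1$ as
$e\to0$.

The continuation argument now parallels that of Ref.~\cite{wong}. If $y$
is bounded below, then $\bX_t$ and $\bX_e$ are bounded on each compact
domain of dependence. Differentiating Eqs.~(\ref{angles}) gives linear
transport equations for $\alpha_e,\beta_e$ with bounded coefficients, so
these derivatives are bounded too. Since $|y_t|\le1$, a positive lower
bound for $y$ on $[0,\tau_*)$ would extend the solution beyond $\tau_*$.
Hence $\tau_*<\infty$ requires $y\to0$ along a sequence of points, whose
labels and tortoise coordinates lie in compact sets. On these sets
$\partial_e y^p$ is bounded, so $y(t,e_*)\to0$ for a single label $e_*$.
This is the pinching described above.

The property on which the rest depends is that {\it $y$ decreases along
every ingoing characteristic}:
\beq
n_y<0\qquad\mbox{for all } t<\tau_* .
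\label{mono}
\eeq
To see this, put $j=1-\sqrt f\in(0,1)$ and
$k=N(1-f)/\sqrt f=Nj(2-j)/(1-j)\ge(p-1)j(2+j)$. Then
\beq
\ba=\frac{p-1}{y}\,\nabla y-\frac{(p+1)j}{\rho}\,\nabla\rho,\qquad
\bb=\frac{p-1}{y}\,\nabla y+\frac{k-(p-1)j}{\rho}\,\nabla\rho .
\label{ab}
\eeq
Thus $b_y>0$ and, dropping one square,
\[
\rho^2\left(b_y^2-|\ba|^2\right)\ge2(p-1)(k+2j)-(p+1)^2j^2
\ge j\left[4p(p-1)+(p^2-6p+1)j\right].
\]
The last bracket is linear in $j$, positive at $j=0$, and equal to
$5p^2-10p+1>0$ at $j=1$. Hence $b_y>|\ba|$ everywhere outside the horizon.
By Eq.~(\ref{angles}), $\partial_+\alpha>0$ at $\alpha=\pi/2$ and
$\partial_+\alpha<0$ at $\alpha=3\pi/2$, whatever the value of $\beta$.
Initially $\pi/2<\alpha<3\pi/2$, so $\alpha$ stays in this interval, which
proves Eq.~(\ref{mono}).

\medskip\noindent
{\it Energy balance}:
We next compare the outer part of the brane with a plane moving at speed
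$v$, in the spirit of the relative energy method \cite{dafermos}. Fix
$T<\tau_*$, a radius $R$, and $L\ge2T+2R$, and set
\[
D=vT,\qquad \ell=\int_R^L y^{1-p}dy,\qquad
I=v^2L+\int_{\rho_h}^L(u_0-v)^2y^{p-1}dy .
\]
Under Eq.~(\ref{data}), $I\lesssim v^2L$. We take $R$ larger than a
suitable constant, so that in particular $\lambda\equiv1/c|_{\rho=R}$
obeys $\lambda v\le(1+v_0)/2$. The constants in this part do not depend on
$R$, $T$ or $L$.

Let $e_R(t)$ be the largest label with $y(t,e)\le R$. By Eq.~(\ref{mono})
the ingoing characteristic starting at $(t,e_R(t))$ stays in $y\le R$,
where $\mu c\lesssim R^{p-1}$. Therefore
\beq
e_R(t')\ge e_R(t)-CR^{p-1}(t'-t)\qquad(t'>t).
\label{oneside}
\eeq
Energy may enter the inner region suddenly, but it can leave only at a
bounded rate.

Let $\eo(t)$ be the ingoing characteristic that starts at $y=L$. On it and
beyond it, $y\ge L-T>R$. We define a path $\Gamma_t$ on the world sheet
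that runs at fixed time $t$ from $e_R(t)$ to $\eo(t)$, and then follows
this characteristic back to time zero. Along $\Gamma_t$ the label $e$
increases and $y\ge R$.

Define $F(y)$ by $F'=\mu\sqrt{1-v^2/c^2}\,\big|_{z=0}$, and put
$\gamma=F'/\mu$. In $y\ge R$ the function $\gamma$ lies between two
positive constants. Since $0\le\rho-y\le z^2/2y$,
\beq
\gamma^2+v^2/c^2=1+2\delta,\qquad
|\delta|\lesssim y^{-N}\min(z^2/y^2,1).
\label{delta}
\eeq
Let ${\cal P}=(u_z/c)\,de+\mu s_z\,dt$ be the one-form of $z$-momentum.
Direct substitution shows that along $\Gamma_t$
\beq
de-v{\cal P}-dF=(q-\delta)\,de,
\label{form}
\eeq
where
\[
2q=\begin{cases}
u_y^2+(u_z-v/c)^2+(s_y-\gamma)^2+s_z^2&\mbox{at fixed time},\\
(n_y+\gamma)^2+(n_z-v/c)^2&\mbox{on the characteristic}.
\end{cases}
\]
On the characteristic we have used $dt=-de/\mu c$ and $d\bX=-\bn\,de/\mu$.
The relative energy is $Q(t)=\int_{\Gamma_t}q\,de\ge0$, and
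$Q(0)\lesssim I$. We write $\bar Q$ for the supremum of $Q$, and $\zeta$
for the supremum of $|z|$ on $\Gamma_t$, over $t\le T$. Both are finite by
compactness.

The quantity $Q$ controls the shape of the brane even if the brane is not
a graph. On both pieces of $\Gamma_t$ we have $\mu\,dy=(\gamma+\xi)de$ and
$\mu\,d(z-vt)=\xi'de$ with $\xi^2+\xi'^2\le2q$. It follows that
\beq
\tfrac12\gamma^2de\le dF+q\,de .
\label{mass}
\eeq
Take $R\le R'<L-T$ and a positive nonincreasing function $g(y)$. Because
$g\,dF$ is exact, the part of $\Gamma_t$ beyond $e_{R'}(t)$ satisfies
\beq
\int g\,de\lesssim\int_{R'}^Lg\,y^{p-1}dy+g(R')\,\bar Q .
\label{weights}
\eeq
At the far end of $\Gamma_t$, $z-vt=0$. The Cauchy-Schwarz inequality and
Eq.~(\ref{weights}) with $g=y^{2-2p}$ then give, on the same part,
\beq
|z-vt|\lesssim(\ell\bar Q)^{1/2}+\bar Q\,R'^{\,1-p},
\qquad\mbox{whence}\qquad
\zeta\lesssim D+(\ell\bar Q)^{1/2}+\bar Q\,R^{1-p}.
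\label{height}
\eeq

It remains to bound $Q$. Let $G$ be the $z$-component of the right-hand
side of Eq.~(\ref{eom}). On $\Gamma_t$ we have
$|G|\lesssim|z|\rho^{-N-2}\le y^{-p}\min(\zeta/y,1)$. Using
Eqs.~(\ref{delta}) and (\ref{weights}), and $N\ge p-1$, we find
\beq
\int_{\Gamma_t}|G|\,de\lesssim\frac\zeta R+\frac{\bar Q}{R^p},\qquad
\int_{\Gamma_t}|\delta|\,de\lesssim
\min\Big(\zeta,\frac{\zeta^2}{R}\Big)+\frac{\bar Q}{R}.
\label{errors}
\eeq
Now let $\Theta(t,e)=\lambda e+\int{\cal P}$, with the integral taken
along the path constructed like $\Gamma_t$ but starting at $(t,e)$. This
is a smooth function, and Eq.~(\ref{eom}) gives
\[
\partial_e\Theta=\lambda-u_z/c,\qquad
\partial_t\Theta=-\mu s_z+\int_e^{\eo}G\,de .
\]
In particular $0\le\partial_e\Theta\le2\lambda$ wherever $y\ge R$.

Since $e_R$ may jump, we follow $\Theta(t,e_R(t))$ in steps of length
$\Delta$. First move the label from $e_R(t)$ to $e_R(t+\Delta)$ at fixed
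time. If the label increases, $\Theta$ does not decrease. If the label
decreases, Eq.~(\ref{oneside}) shows that $\Theta$ loses at most
$CR^{p-1}\Delta+o(\Delta)$. Then advance the time at fixed label. This
changes $\Theta$ by $\Delta\,\partial_t\Theta+o(\Delta)$, with the
derivative evaluated at the final point, where $y=R$. The remainders are
uniform on the compact region involved. Summing and letting $\Delta\to0$,
\[
\Theta(t,e_R(t))-\Theta(0,e_R(0))\ge
-Ct\left(R^{p-1}+\zeta/R+\bar Q/R^p\right).
\]
The integral of the left-hand side of Eq.~(\ref{form}) over $\Gamma_t$ is
a constant minus $v\Theta+(1-\lambda v)e_R$. Also $\delta=0$ at $t=0$.
With Eq.~(\ref{errors}) we arrive at
\beq
Q(t)+(1-\lambda v)\left[e_R(t)-e_R(0)\right]\lesssim
I+DR^{p-1}+\frac{D\zeta}{R}+\min\Big(\zeta,\frac{\zeta^2}{R}\Big)
+\Big(\frac1R+\frac{D}{R^p}\Big)\bar Q .
\label{balance}
\eeq
Nothing about the strong field region has been used here apart from
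Eq.~(\ref{mono}).

\medskip\noindent
{\it Collapse of the neck}:
Suppose that the brane survives to a time $T$ for which $D=vT$ is large.
Choose $L=2T+2R$ and $R=AD^{1/p}$. Inserting Eq.~(\ref{height}) in
Eq.~(\ref{balance}), and using $e_R(0)\lesssim R^p$ and $I\lesssim D+R$,
we get
\[
Q(t)+e_R(t)\lesssim R^p+DR^{p-1}
+\Big(1+\frac DR\Big)\left[D+(\ell\bar Q)^{1/2}\right]
+\Big(\frac1R+\frac1{A^p}\Big)\bar Q .
\]
We take the supremum over $t$ and fix $A$ so large that the last term can
be absorbed on the left. The ratio $\ell/R$ can be made as small as we
wish. For $p\ge3$ this only requires $D\ge C$, since $\ell\le1/R$. For
$p=2$ it requires $D\ge C\ln^2(2/v)$, since $\ell\le\ln(2+2D/v)$. We assume
these conditions. As $1+D/R\lesssim R^{p-1}$ and $R^p\lesssim D$, the
square root term is $\lesssim(DR^{p-1}\bar Q)^{1/2}$, and so
\[
\bar Q+\sup_{t\le T}e_R(t)\lesssim DR^{p-1}\lesssim M\equiv D^{2-1/p}.
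\]

Now take $R'=BR$. By Eq.~(\ref{height}), the part of $\Gamma_t$ beyond
$e_{R'}$ satisfies $|z-vt|\lesssim D[(\ell/R)^{1/2}+B^{1-p}]$. We fix $B$
large, and then take $D$ large enough that $R'<L-T$ and $|z-vt|\le D/8$.
Equation (\ref{mass}) gives
$e_{R'}\lesssim e_R+R'^{\,p}+\bar Q\lesssim M$.

For $T/2\le t\le T$, therefore, the labels between $e_{R'}$ and $\eo$ lie
at $z\ge3D/8$, whereas $z\to0$ at the horizon. The portion $e<\eo$ must
cross the slab $D/8<z<D/4$, and its energy inside the slab is
$\lesssim M$.

Let $\chi(t,z)=\chi_1(t/T)\chi_2(z/D)$, where $\chi_1$ and $\chi_2$ are
fixed nonnegative bump functions supported in $(1/2,1)$ and $(1/8,1/4)$.
Since $T\ge D$, we have $|\chi_t|+|\chi_z|\lesssim1/D$. In the slab the
$y$-component of Eq.~(\ref{eom}) reads
\[
\partial_t(u_y/c)-\partial_e(\mu s_y)=-(p-1)|\bs|^2/y+O(y/D^3).
\]
We multiply by $\chi^2/y$ and integrate over $t<T$, $e<\eo(t)$. The
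multiplier is smooth because the brane has not pinched, and it has compact
support in this region. Integration by parts gives
\begin{align*}
J&\equiv\iint\frac{\chi^2}{y^2}
\left[u_y^2+(p-2)s_y^2+(p-1)s_z^2\right]de\,dt\\
&=\iint\frac{2\chi}{y}\left[\frac{\chi_tu_y}{c}
+\chi_z(u_yu_z-s_ys_z)\right]de\,dt+O\Big(\frac{TM}{D^3}\Big).
\end{align*}
Every term in the second bracket contains $u_y$ or $s_z$. By the
Cauchy-Schwarz inequality the second integral is
$\lesssim(JTM/D^2)^{1/2}$, and hence
\beq
J\lesssim TM/D^2 .
\label{J}
\eeq

For a lower bound on $J$, note that $u_z\pm s_z$ are components of unit
vectors. Consequently
\[
|s_z|\le1-|u_z|\le1-u_z^2=u_y^2+s_y^2+s_z^2 .
\]
At fixed time $|s_z|\,de=\mu|dz|$, and the curve crosses the whole slab.
For $p\ge3$ this gives
\[
J\gtrsim\int dt\int\chi^2y^{p-3}|dz|\gtrsim TD\,y_{\min}^{p-3},
\]
where $y_{\min}$ is the least value of $y$ on the support of the
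multiplier. Comparison with Eq.~(\ref{J}) yields
\beq
y_{\min}^{p-3}\lesssim D^{-1-1/p}.
\label{neck}
\eeq
For $p=3$ the left-hand side equals one, so $D$ cannot exceed a constant.
This is the upper bound in Eq.~(\ref{main}). For $p\ge4$,
Eq.~(\ref{neck}) is the bound on the neck in (iii). For $p=2$ we use
instead
\[
TD\lesssim\iint\frac{\chi|s_z|}{y}\,de\,dt\lesssim(JTM)^{1/2}
\lesssim\frac{TM}{D}.
\]
This says $D^2\lesssim D^{3/2}$, which fails for large $D$ and proves (ii).

\medskip\noindent
{\it Slow recoil}:
We now take $p\ge3$ and show that there are constants $R$, $\eta\le1/4$
and $\epsilon\le1$, chosen in this order, such that
\beq
D+I\le\epsilon\quad\Longrightarrow\quad
|z|\le\eta\quad\mbox{for } t\le T,\ e\le\eo(t).
\label{small}
\eeq
The supremum of $|z|$ over these labels is continuous in $t$ and vanishes
initially. It is therefore enough to assume $|z|\le\eta$ and deduce
$|z|\le\eta/2$. Since $\rho\ge\rho_h\ge1/2$, the assumption gives
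$|\cos\theta|\le2\eta$.

For large $R$, Eq.~(\ref{balance}) with $\zeta,D,I\le1$ gives the rough
bound $\bar Q+e_R\lesssim R^p$. Equation (\ref{height}) then becomes
\beq
\zeta^2\lesssim D^2+\bar Q/R .
\label{zeta}
\eeq
At fixed time,
\beq
de\ge\mu|d\bX|=(r\sin\theta)^{p-1}\left(dr^2+fr^2d\theta^2\right)^{1/2},
\label{length}
\eeq
so the inner labels $e\le e_R$ have $r\lesssim R$.

We must show that the inner region cannot release much energy. For this we
use the function
\[
H=\frac{r^p-1}{p}-h(r)\cos^2\theta,\qquad
h=\frac{fr^p}{2}+\frac{r^2-r}{4},
\]
which vanishes on the horizon. The first term of $h$ corresponds to the
deformation of the potential used in the linear analysis of
Ref.~\cite{hmn}; the second makes the inequality below strict. In the
metric (\ref{length}) the squared norm of $dH$ is
$1-2r^{1-p}U\cos^2\theta+O(\cos^4\theta)$, uniformly for
$1<r\lesssim R$, where
\[
U=h'-\frac{p-1}{2}\,r^{p-1}-\frac{2h^2}{fr^{p+1}}
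=\frac{N-p+1}{2}\,r^{p-1-N}+\frac14-\frac{(r-1)^2}{8fr^{p-1}}\ge\frac18 .
\]
The last step uses $f\ge(1-1/r)^2$ and $p\ge3$. For $\eta$ small,
depending on $R$, it follows that $dH\le(1-\kappa\cos^2\theta)\,de$ on the
inner labels, with $\kappa=\kappa(R)>0$.

At the outer end, $y=R$, we have $r\le2R$ and, again for small $\eta$,
\[
H(R,z)-H(R,0)=\frac{z^2}{R^2}
\left[\frac{r^p(\sqrt f-f)}{2}-\frac{r^2-r}{4}\right]_{\rho=R}+O(z^4)
\ge-2z^2 .
\]
The difference $e_R(0)-H(R,0)$ is the initial kinetic energy inside $R$,
which is $\lesssim R^pI$. Integrating $dH$ from the horizon, we obtain
\[
e_R(t)-e_R(0)\ge\kappa\int_0^{e_R}\cos^2\theta\,de-2\zeta^2-CR^pI .
\]
Substitution in Eq.~(\ref{balance}), together with Eq.~(\ref{zeta}), gives
\[
Q(t)+\kappa\int_0^{e_R}\cos^2\theta\,de\lesssim R^p(D+I)+\bar Q/R .
\]
The implied constant is independent of $R$, so we may fix $R$ large enough
to absorb the last term, and then fix $\eta$. The quantities $\bar Q$,
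$\zeta^2$ and $\int_0^{e_R}\cos^2\theta\,de$ are now all $O(\epsilon)$.

Given any $r_1>1$, it follows that $|z|\to0$ as $\epsilon\to0$, uniformly
on the part of the brane with $r\ge r_1$ and $e\le\eo$. For $e\ge e_R$
this is the bound on $\zeta$. For $e\le e_R$, note that
$|\bX_e|\le1/\mu$ is bounded in $r\ge(1+r_1)/2$. A value of $|z|$ above
any fixed threshold would thus persist, within a factor of two, on an
interval of smaller labels of fixed length, contradicting the integral
bound.

Close to the horizon the brane carries almost no energy, and we rely on
the redshift instead. Let $\vartheta=\pi/2-\theta$, and let
$\phi=\alpha-\pi-\vartheta$ be the angle between $\bn$ and the inward
radial direction. Equation (\ref{mono}) gives
$|\phi|<\pi/2+|\vartheta|\le3\pi/4$. Only the term with $k$ in
Eq.~(\ref{ab}) is singular at the horizon, and $ck/\rho=f'$. Therefore
\[
\partial_+\phi=-\tfrac12f'\sin\phi+O(\sqrt f).
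\]
Put $\phi_0=\max(\pi/4,\arcsin v_0)<\pi/2$, so that $|\phi|\le\phi_0$
initially. Since $f'(1)=N\ge2$, there is a layer $r\le r_2$ in which
$\partial_+|\phi|\le-1/2$ whenever $|\phi|\ge\phi_0$. Choose $r_1<r_2$ so
close to one that light takes a time longer than $\pi$ to go from $r_2$ to
$r_1$, that $\rho(r_1)\le1$, and that
$\tan\phi_0\,\ln[\rho(r_1)/\rho_h]\le\eta/4$.

An outgoing characteristic that reaches $r\le r_1$ has been in the layer
either since $t=0$ or for a time longer than $\pi$. In both cases
$|\phi|\le\phi_0$. Along ingoing characteristics in $r\le r_1$, then,
$\rho$ decreases and $|d\vartheta|\le\tan\phi_0\,|d\rho|/\rho$. Traced
backward, each of them reaches $t=0$, where $\vartheta=0$, or $r=r_1$,
where $|\vartheta|\le\eta/4$ if $\epsilon$ is small. Hence $|z|\le\eta/2$
in $r\le r_1$ as well, and Eq.~(\ref{small}) is proved.

Suppose now that $\tau_*<\infty$, and take $L=2\tau_*+2R$. If
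$v\tau_*+I\le\epsilon$, then Eq.~(\ref{small}) bounds $y$ below for
$e\le\eo$ up to $\tau_*$, while $y>R$ for $e>\eo$. This contradicts
pinching, so
\[
v\tau_*+I>\epsilon .
\]
For $v=0$ this proves (iv). Under Eq.~(\ref{data}) we have
$I\lesssim v^2(\tau_*+R)$, and so $\tau_*\gtrsim1/v$ for all $v$ below a
fixed constant. For the remaining velocities it suffices that
$\tau_*\ge\pi/2$, which follows from $|\theta_t|<1$. This completes the
proof of (i) and (iii).

\medskip\noindent
{\it Concluding remarks}:
We have shown that a probe 3-brane cannot remain attached to a
Schwarzschild black hole that moves away from it, however slowly. The
brane pinches outside the horizon once the relative displacement reaches a
bounded multiple of $R_s$, and it cannot pinch while the displacement is a
sufficiently small fraction of $R_s$. Ref.~\cite{ft} used the law
$\tau_*\approx R_s/v$ to compare the escape time with the evaporation
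time. For a heavy black hole that comparison involves $v\ll1$, outside the
simulated range, and Eq.~(\ref{main}) justifies the law in precisely this
regime. Statement (iv) explains at the nonlinear level why escape is
compatible with the stability found in Refs.~\cite{hii,hmn}: a small
amount of energy does not free the black hole, whereas any steady relative
motion does.

Several questions remain. We have not evaluated the constants, and our
bounds are not uniform as $v\to1$. We do not claim that the power of the
logarithm in (ii) is optimal. For $p\ge4$ we have shown that the neck
falls below any prescribed thickness in a time $O(1/v)$, but not that it
closes exactly. The lower bounds and (iv) exclude pinching and make no
statement about cusps. The reconnection itself lies beyond the
Dirac-Nambu-Goto description and requires a model such as that of
Ref.~\cite{walls}.

Finally, we have assumed spherical symmetry and kept the background fixed,
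so that the black hole does not slow down. There is thus no conflict with
the critical velocity estimated in Ref.~\cite{crit} for co-dimension
greater than one, which vanishes with the brane tension. Including this
back reaction, and the rotation of the black hole, would be the natural
next steps.

\end{document}
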